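\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Ram}{\mathrm{Ram}}

\begin{document}

\title[Functions and webs on neighborhoods of rational curves]{Functions and webs on neighborhoods of rational curves, and local irreducibility of Painlev\'e equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the algebraic dimension of the neighborhoods of rational curves dual to the Painlev\'e equations, for the six families and all parameters. It is zero, except for the equations solvable by quadratures and for Picard's equation. This answers a question of Falla Luza and Loray. Outside these cases there is no foliation and no web either, apart from a pencil of foliations for the B\"acklund transforms of Picard's equation. The proof rests on a local-to-global principle for arbitrary holomorphic projective structures: with three types of exceptions, a dual surface that carries a web carries one defined over the differential field of the equation.
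\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The solutions of a second order differential equation
$$y''=A_0(x,y)+A_1(x,y)\,y'+A_2(x,y)\,(y')^2+A_3(x,y)\,(y')^3$$
that cross a small ball $U\subset\CC^2$ are the points of a complex surface $U^\vee$. Those through a given point form a rational curve of self-intersection $+1$. For $y''=0$ this is the classical duality of the projective plane. In general it identifies local {\bf projective structures} with germs of {\bf $(+1)$-neighborhoods} (see \cite{LeBrun,FL1}). The function theory of $U^\vee$ describes the local integrability of the equation. A meromorphic function on $U^\vee$ is a first integral that is rational in $y'$, its coefficients being {\it arbitrary} meromorphic functions on $U$. A foliation or a web on $U^\vee$ is a codimension one foliation containing the solutions and algebraic in $y'$, with the same freedom on the coefficients.

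The field of meromorphic functions of $U^\vee$ has transcendence degree $0$, $1$ or $2$, called the {\bf algebraic dimension}. Falla Luza and Loray proved that a generic $(+1)$-neighborhood has no foliation, hence only constant functions \cite{FL2}. Other examples are built in \cite{FLS,FLP,FR}, by gluing or from generic foliations on projective spaces. These constructions do not tell what happens for a given equation. In \cite[Section 7.3]{FL1}, Falla Luza and Loray ask {\it whether the surfaces dual to the Painlev\'e equations are without non constant meromorphic functions}. As a first step, they exclude first integrals of degree one in $y'$ for $P_{\rm I}$, for $P_{\rm II}$, and for $P_{\rm VI}$ away from Picard's parameter.

The global counterpart of this question is settled. By Casale \cite{Casale} for $P_{\rm I}$, by Cantat and Loray \cite{CL} for $P_{\rm VI}$, and very recently by Nogueira and Reis \cite{NR} in the other cases, a Painlev\'e equation without rational first integral preserves no {\it algebraic} web. This does not decide the local question, where the coefficients may be transcendental. The difference is real: Picard's equation preserves no algebraic web, and yet its dual surface is an open subset of $\Pp^2$.

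Our main result, Theorem \ref{thm:Painleve}, answers the question for all parameters. {\it The algebraic dimension is zero at every point, except for Picard's equation and for the cases of $P_{\rm III}$ and $P_{\rm V}$ solvable by quadratures.} Outside these cases there is not even a web, with one exception: each B\"acklund transform of Picard's equation has exactly one pencil of foliations. Thus the remaining equations cannot be integrated by quadratures even if all analytic functions of $(x,y)$ are regarded as known (Corollary \ref{cor:Liouvillian}).

Most of the paper concerns an arbitrary projective structure. Let $K$ be the differential field generated by $x$, $y$ and the $A_i$. In section \ref{sec:duality} we show that functions and webs, of any degree, propagate meromorphically along every path. Together with Seidenberg's embedding theorem, this allows us to compare an object on $U^\vee$ with its {\bf conjugates} over $K$ (section \ref{sec:conj}). In section \ref{sec:linear} we deduce that {\it all meromorphic functions on $U^\vee$ come from a linear differential system over a finite extension of $K$} (Theorem \ref{thm:linear}). Section \ref{sec:webs} contains the local-to-global principle (Theorem \ref{thm:descent}): {\it if $U^\vee$ carries a web, then it carries one defined over $K$, unless it is linear, or affine of a special kind, or ramified over a transcendental plane curve.} All three exceptions occur. The last one is impossible for the geodesics of a metric and for the Painlev\'e equations.

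Some ingredients are not new. Prolongation in degree one is in \cite{FL1}, and Lvovski proved that the field of functions stabilizes when the neighborhood shrinks \cite{Lv2}. The cofactors of section \ref{sec:linear} are those of Kruglikov's relative Killing tensors \cite{Kruglikov}. Propositions \ref{prop:Boutroux} and \ref{prop:PVI} recover the theorem of \cite{Casale,CL,NR} quoted above. We prove them here, by a short uniform argument, because for $P_{\rm I},\dots,P_{\rm V}$ we must exclude formal webs as well.

\section{Projective structures and their dual surfaces}\label{sec:duality}

\subsection{Duality}
Let $\Pi$ be the projective structure defined on a ball $U\subset\CC^2$ by
\begin{equation}\label{eq:ODE}
y''=F(x,y,y'),\qquad F=A_0+A_1z+A_2z^2+A_3z^3,\qquad A_i\in\OO(U).
\end{equation}
The vector field $v=\partial_x+z\partial_y+F\partial_z$ generates a regular foliation on $U\times\Pp^1$. We take $U$ small enough for the following facts to hold (see \cite[Sections 1.3 and 1.4]{LeBrun} or \cite[Section 2]{FL1}). The space of leaves is a smooth surface $S=U^\vee$. The quotient map $\rho:U\times\Pp^1\to S$ is a submersion with connected fibers. It embeds $\{p\}\times\Pp^1$ as a curve $C_p$ with $C_p\cdot C_p=1$, and two distinct such curves meet transversally at one point. The germ $(S,C_p)$ depends only on the germ of $\Pi$ at $p$. It is isomorphic to the germ of $\Pp^2$ along a line exactly when $\Pi$ is linearizable, and this property does not depend on $p$.

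\subsection{Functions and webs}
Denote by $\MM$ the field of meromorphic functions on $U$. The meromorphic functions on $U\times\Pp^1$ form the field $\MM(z)$, so that
$$\MM(S)=\{f\in\MM(z)\ ;\ vf=0\}.$$
By a theorem of Lvovski \cite{Lv1}, this field is $\CC$, $\CC(f)$ or $\CC(f_1,f_2)$. We write $a(S)$ for its transcendence degree. In the last case $df_1\wedge df_2\neq0$. Indeed, a local analytic relation between $f_1$ and $f_2$ is algebraic, as one sees on a general curve $C_p$.

The preimage of a curve of $U$ is never $v$-invariant. So a curve of $S$ is defined by a polynomial in $\MM[z]$, possibly together with $z=\infty$, and it has finitely many components.

The forms $\eta_1=dy-z\,dx$ and $\eta_2=dz-F\,dx$ are a meromorphic frame of $\rho^*\Omega^1_S$. They satisfy $L_v\eta_1=\eta_2$ and $L_v\eta_2=F_y\eta_1+F_z\eta_2$. The line spanned by $\eta_1$ is therefore not invariant, and the line spanned by $\eta_2-w\eta_1$ is invariant if and only if
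\begin{equation}\label{eq:Riccati}
vw+w^2=F_z\,w+F_y.
\end{equation}
A singular holomorphic $k$-web on $S$ is thus the same thing as a monic squarefree polynomial of degree $k$ in $\MM(z)[w]$ whose roots solve (\ref{eq:Riccati}). Foliations are included as $1$-webs. A non constant $f\in\MM(S)$ gives the foliation $w=-f_y/f_z$.

\subsection{Prolongation}

\begin{prop}\label{prop:prolong}
Let $V\subset U$ be a non empty domain. Every first integral in $\MM(V)(z)$, and every equation of a web in $\MM(V)(z)[w]$, has its coefficients in $\MM(z)$. In particular, the functions and webs of any germ $(S,C_p)$ extend to $S$.
\end{prop}

\begin{proof}
Fix $p\in V$. The given object defines a function or a web on a connected neighborhood $N$ of $C_p$, and $\tilde N=\rho^{-1}(N)$ is connected. Let $c$ be the function, or a coefficient of the monic equation of the web. It is meromorphic on $\tilde N$, and we may assume $c\neq0$.

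Near $p$, write $c=P/Q$ in lowest terms, with $Q$ monic, $\deg_zP=m$ and $\deg_zQ=n$. The functions $1,z,\dots,z^m,c,zc,\dots,z^{n-1}c$ are linearly independent over the meromorphic functions of $(x,y)$. Differentiate $Qc=P$ repeatedly in $z$ and apply Cramer's rule: each coefficient $e$ of $P$ or $Q$ is a quotient of Wronskians. So $e$ extends meromorphically to $\tilde N$, where $\partial_ze=0$.

For $q\neq p$, let $s(q)$ be the direction at $q$ of the geodesic joining $p$ and $q$. This is a holomorphic section of $\tilde N$ over $U\setminus\{p\}$. Since $e$ is locally a function of $(x,y)$ only, $e\circ s$ is meromorphic on $U\setminus\{p\}$. It agrees with $e$ near $p$.
\end{proof}

Consequently, on any connected surface with a projective structure, these objects can be continued meromorphically along every path. We may also shrink $U$ at will.

\section{Conjugates and fields of definition}\label{sec:conj}

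Let $K\subset\MM$ be the differential field, for $\partial_x$ and $\partial_y$, generated over $\CC$ by $x,y$ and the $A_i$. A web is {\it defined over $K$} if its equation lies in $K(z)[w]$. Such a web exists if and only if (\ref{eq:Riccati}) has a solution algebraic over $K(z)$. When the $A_i$ are algebraic functions, this means that the equation preserves an algebraic web.

Let $K_0\subset K$ be the differential field generated over $\mathbb Q$ by the same functions. When needed, we enlarge $K_0$ by finitely many elements of $\MM$ that are algebraic over $K$, for instance by constants. Let $L\subset\MM$ be a finitely generated differential extension of $K_0$. In practice, $L$ is generated by the coefficients of the objects under discussion. A {\it conjugation} of $L$ is a differential embedding $\sigma:L\to\MM(V)$, where $V\subset U$ is a domain, which is the restriction map on $K_0$.

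We let $\sigma$ act on the coefficients of rational functions of $z$ and of differential forms. It commutes with $v$ and $d$, so it sends first integrals to first integrals and $k$-webs to $k$-webs. By Proposition \ref{prop:prolong}, {\it the conjugates of a function or a web on $S$ are again functions or webs on $S$.}

\begin{lemma}\label{lem:conj}
Let $c\in L$.
\begin{enumerate}
\item If $\sigma c=c$ for every conjugation $\sigma$, then $c\in K_0$.
\item If all the $\sigma c$ are restrictions of elements of one finitely generated additive subgroup of $\MM$, then $c$ is algebraic over $K_0$.
\end{enumerate}
In particular, if some web has finitely many conjugates, then $S$ carries a web defined over $K$.
\end{lemma}

\begin{proof}
We use Seidenberg's embedding theorem \cite[Theorem 1]{PPR}: every finitely generated differential extension of $K_0$ embeds over $K_0$ in $\MM(V)$, for some domain $V\subset U$.

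The tensor power $L^{\otimes n}$ over $K_0$ is a reduced differential ring of characteristic zero. Its minimal primes $\mathfrak p$ are therefore differential ideals. Embedding the fraction field of $L^{\otimes n}/\mathfrak p$ gives $n$ conjugations $\sigma_1,\dots,\sigma_n$ with values in the same $\MM(V)$.

If $c\notin K_0$, take $n=2$ and choose $\mathfrak p$ not containing $c\otimes1-1\otimes c$. Then $\sigma_1c\neq\sigma_2c$, which proves (1). Suppose that $c$ is transcendental over $K_0$. The ring $L^{\otimes n}$ is free over the domain $K_0(c)^{\otimes n}$, so this domain meets $\mathfrak p$ only in $0$. Hence $\sigma_1c,\dots,\sigma_nc$ are algebraically independent. As $n$ is arbitrary, (2) follows.
\end{proof}

We often use (1) in the following way. Suppose that an object is computed from some auxiliary choice by rational operations and derivations, that conjugations preserve the admissible choices, and that the result does not depend on the choice. Then its coefficients lie in $K_0$. We call such an object {\it canonical}.

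\section{Meromorphic functions vs linear systems}\label{sec:linear}

\begin{thm}\label{thm:linear}
There are a finite extension $K'$ of $K$, an integrable linear system $dY=\mathcal AY$ with coefficients in $K'$, and a fundamental matrix $Y$ near a general point of $U$, such that
$$\MM(S)\subset K'(Y)(z).$$
\end{thm}

The main point is to control the line bundles attached to functions, since the Picard group of $S$ is infinite dimensional.

\subsection{Cofactors}
Call a non zero polynomial $G\in\MM[z]$ {\it invariant} if it divides $vG$. Its {\it cofactor} is $vG/G=\lambda_0+\lambda_1z+\lambda_2z^2$, where $\lambda_2=A_3\deg G$. We set
$$\kappa(G)=\partial_x\lambda_1-\partial_y\lambda_0\in\MM.$$
The factors of an invariant polynomial are invariant. We have $\kappa(GG')=\kappa(G)+\kappa(G')$, and $\kappa$ vanishes on $\MM^*$. If coprime polynomials have their ratios in $\MM(S)$, then they are invariant and have the same cofactor.

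Assume $a(S)=2$. Write $(1:f_1:f_2)=(P_0:P_1:P_2)$, where $\MM(S)=\CC(f_1,f_2)$ and the $P_i\in\MM[z]$ are coprime. Let $e$ be their maximal degree and $\Lambda$ their cofactor. With $P=(P_0,P_1,P_2)$, put
\begin{equation}\label{eq:J}
J=\det(P,\partial_yP,\partial_zP),\qquad\text{so that}\qquad df_1\wedge df_2=\frac{J}{P_0^3}\,\eta_1\wedge\eta_2\neq0.
\end{equation}

\begin{lemma}\label{lem:rank}
There is a finitely generated subgroup $\Gamma\subset\MM$ containing $\kappa(Q_0)$ for every triple of non zero coprime polynomials $Q_0,Q_1,Q_2$ whose ratios lie in $\MM(S)$.
\end{lemma}

\begin{proof}
There are coprime forms $R_0,R_1,R_2$ of the same degree $n$, with complex coefficients, such that $R_i(P)=GQ_i$ for some $G\in\MM[z]$. Hence $\kappa(Q_0)=n\kappa(P_0)-\kappa(G)$.

Let $G_0$ be an irreducible factor of $G$. Modulo $G_0$, the point $(P_0:P_1:P_2)$ is one of the finitely many common zeros of the $R_i$, so it belongs to $\Pp^2(\CC)$. After a constant linear change, $G_0$ divides $P_1$ and $P_2$. It then divides $J$. We can therefore take the group generated by $\kappa(P_0)$ and by the values of $\kappa$ on the invariant irreducible factors of $J$.
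\end{proof}

Consider the complex vector space
$$H_\Lambda=\{Q\in\MM[z]\ ;\ \deg Q\le e,\ vQ=\Lambda Q\}.$$
For $Q\in H_\Lambda$, the poles of $Q/P_0\in\MM(S)$ are bounded by a fixed divisor of degree $e$ on $C_p$. A non zero section of the corresponding line bundle vanishes to order at most $e$ along $C_p$, because $C_p\cdot C_p=1$. So $H_\Lambda$ is finite dimensional.

\subsection{A projective model}

\begin{prop}\label{prop:model}
Assume $a(S)\ge1$. After enlarging $K_0$, there is a row $P=(P_0,\dots,P_N)$ of $\CC$-linearly independent polynomials in $\MM[z]$ whose ratios generate $\MM(S)$, and whose conjugates all have the form
$$\sigma P=g\,P\,\gamma,\qquad g\in\MM(V)^*,\quad\gamma\in\mathrm{GL}_{N+1}(\CC).$$
\end{prop}

\begin{proof}
If $\MM(S)=\CC(f)$, write $f=P_1/P_0$ in lowest terms. A conjugate of $f$ lies in $\CC(f)$ and has the same degree in $z$. It is thus a M\"obius transform of $f$.

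Assume $a(S)=2$. By Proposition \ref{prop:prolong} and Lemma \ref{lem:rank}, the conjugates of $\kappa(P_0)$ lie in $\Gamma$. By Lemma \ref{lem:conj}, $\kappa(P_0)$ is algebraic over $K_0$, and we adjoin it to $K_0$. Complete $P_0,P_1,P_2$ to a basis $P$ of $H_\Lambda$.

Let $\sigma$ be a conjugation. Since it fixes $\kappa(P_0)$ and $A_3$, we have $\sigma\Lambda-\Lambda=vg/g$ for some function $g(x,y)$ on a small ball. The polynomials $g^{-1}\sigma P_i$ then have cofactor $\Lambda$. Their quotients by $P_0$ are first integrals, so they extend to $U$ and belong to $H_\Lambda$. They are linearly independent over $\CC$, because this property is expressed by the non vanishing of a Wronskian.
\end{proof}

\subsection{Proof of Theorem \ref{thm:linear}}
We may assume $a(S)\geq1$. Take $P$ as in Proposition \ref{prop:model}. Order the monomials $\theta$ in $\partial_x,\partial_y,\partial_z$ by a monomial order, and keep those for which the row $\theta P$ is not an $\MM(z)$-linear combination of the previous rows. By the Wronskian criterion, we get a set $\Theta$ of $N+1$ monomials, which is closed under division. For a general $z_0\in\mathbb Q$, the matrix $Y=(\theta P|_{z=z_0})_{\theta\in\Theta}$ is invertible.

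Multiplying $P$ by a function $g(x,y)$ multiplies $\det Y$ by $g^{N+1}$. After shrinking $U$, we may thus assume $\det Y=1$. The factor $g$ in Proposition \ref{prop:model} is then constant. It follows that $\mathcal A=dY\,Y^{-1}$ and $PY^{-1}$ are fixed by all conjugations. By Lemma \ref{lem:conj}, their coefficients lie in the finite extension $K'=KK_0$ of $K$. Hence $P_i\in K'(Y)[z]$. \qed

\section{Neighborhoods carrying a web}\label{sec:webs}

\begin{thm}\label{thm:descent}
Let $\Pi$ be a holomorphic projective structure whose dual surface $S$ carries a web. Then at least one of the following holds.
\begin{itemize}
\item[(a)] $S$ carries a web defined over $K$.
\item[(b)] $\Pi$ is linearizable.
\item[(c)] $a(S)=0$, the foliations of $S$ form a pencil $\{\FF_\lambda\}_{\lambda\in\Pp^1}$, and every web is a superposition of them. They are the parallel foliations of a meromorphic affine structure on $S$, which is defined over $K$.
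\item[(d)] $a(S)=2$ and $\MM(S)=\phi^*\CC(\Pp^2)$ for a map $\phi:S\dashrightarrow\Pp^2$ having a critical curve with Zariski dense image. In this case $H^0(S,-mK_S)=0$ for all $m>0$.
\end{itemize}
\end{thm}

In (c), an affine structure is a flat torsion-free meromorphic connection on $\Omega^1_S$. It is defined over $K$ if its matrix in the frame $(\eta_1,\eta_2)$ has coefficients in $K(z)$.

For the proof, we assume that (a) fails. By Lemma \ref{lem:conj}, {\it every web then has infinitely many conjugates}. This excludes $a(S)=1$, since in that case all non constant functions define the same foliation.

\subsection{Algebraic dimension zero}\label{ssec:zero}
Let $\RR$ be the set of solutions of (\ref{eq:Riccati}) in an algebraic closure of $\MM(z)$. For each $k$, the set of $k$-webs is empty or infinite, so $\RR$ is infinite. The cross-ratio of four solutions is killed by $v$, and so are the coefficients of its minimal polynomial. As $\MM(S)=\CC$, it is a complex number. Conversely, three solutions and a constant cross-ratio determine a fourth solution. The choice of three solutions thus identifies $\RR$ with $\Pp^1$.

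The Galois group over $\MM(z)$ acts on $\RR$ through a finite group of M\"obius transformations, of order $n$. The webs are the finite unions of orbits. If $n>1$, there are orbits with fewer than $n$ elements, and only finitely many. For some $k<n$, the set of $k$-webs would be finite and non empty. Hence $n=1$: all solutions $w_\lambda$ lie in $\MM(z)$, and they define a pencil of foliations $\FF_\lambda$.

Choose $\MM(z)$-linear combinations $\omega_0,\omega_\infty$ of $\eta_1,\eta_2$ such that $\omega_\lambda=\omega_0+\lambda\omega_\infty$ defines $\FF_\lambda$. This pair is unique up to $\mathrm{GL}_2(\CC)$ and a common factor. Locally, it is a multiple of a pair pulled back from $S$. It follows that there are a unique $1$-form $\tau$ and a function $h$ with
$$d\omega_0=\tau\wedge\omega_0,\qquad d\omega_\infty=\tau\wedge\omega_\infty,\qquad d\tau=h\,\omega_0\wedge\omega_\infty.$$
A common factor $g$ changes $\tau$ into $\tau+dg/g$ and $h$ into $h/g^2$.

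If $h\neq0$, the form $\tau+dh/2h$ is canonical and is pulled back from $S$. It is not zero, since its differential is $d\tau$. It would define a foliation over $K$. So $h=0$. The connection given by $\nabla\omega_\lambda=\tau\otimes\omega_\lambda$ is then flat and torsion-free, and it is canonical. This is case (c).

\subsection{Algebraic dimension two}
Let $P$ be as in Proposition \ref{prop:model}. Let $X\subset\Pp^N$ be the Zariski closure of the image of $\Phi=(P_0:\dots:P_N)$, so that $\MM(S)=\Phi^*\CC(X)$. Let $\mathbf G\subset\mathrm{PGL}_{N+1}(\CC)$ be the stabilizer of $X$. We put in $K_0$ the coefficients of the equations of $X$, and those of the finitely many objects on $X$ chosen below. Each conjugate of $\Phi$ is then $\gamma\circ\Phi$ with $\gamma\in\mathbf G$. For an algebraic web $\mathcal W$ on $X$, the corresponding conjugate of $\Phi^*\mathcal W$ is $\Phi^*\gamma^*\mathcal W$.

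The linear algebraic group $\mathbf G$ acts on the minimal resolution $\tilde X$ of the normalization of $X$, which is a smooth rational surface. If $\tilde X\not\simeq\Pp^2$, it has a morphism onto $\Pp^1$ with connected fibers. The identity component of $\mathbf G$ acts trivially on $\mathrm{Pic}(\tilde X)$, so it preserves this fibration. We would get a foliation on $S$ with finitely many conjugates. Hence $\tilde X=\Pp^2$.

We obtain a map $\phi:S\dashrightarrow\Pp^2$ that induces an isomorphism of function fields, and whose conjugates are of the form $\gamma\circ\phi$ with $\gamma\in\mathrm{PGL}_3(\CC)$. Let $e$ be its degree on a general $C_p$, and let $\Ram$ be its ramification divisor. Since $K_S\cdot C_p=-3$, we have $\Ram\cdot C_p=3e-3$. This divisor is defined by the determinant (\ref{eq:J}) attached to $\phi$, viewed as a binary form of degree $3e-3$. It is therefore preserved by conjugation.

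Suppose that a component of $\Ram$ is mapped into an algebraic set $Z$ defined over $K_0$. Applying a conjugation, we see that some component of $\Ram$ is mapped into $\gamma^{-1}Z$. This has the following consequences.
\begin{itemize}
\item No curve is contracted to a point $o$. Otherwise $\gamma^{-1}(o)$ would stay in a finite set, and the pencil of lines through $o$ would give a foliation with finitely many conjugates.
\item The irreducible algebraic curves containing the image of a component of $\Ram$ form a finite set, which is preserved by each $\gamma$. Each of them is a line, since otherwise its tangent lines would give a web with finitely many conjugates.
\item There is at most one such line, since otherwise we could use the intersection point of two of them as in the first item.
\end{itemize}

Assume first that $\phi(\Ram)$ is contained in a line $\ell$. Then $\Ram=\phi^*\ell-(\phi^*\ell)_{\rm red}$, so $3e-3\le e-1$ and $e=1$. The map $\phi$ sends a neighborhood of a general $C_p$ isomorphically onto a neighborhood of a line. This is case (b).

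Otherwise, some component $D$ of $\Ram$ has Zariski dense image. A non zero holomorphic section of $-mK_S$ would be the pull-back of a rational section of $-mK_{\Pp^2}$. The latter has neither zero nor pole at a general point of $\phi(D)$, so its pull-back has a pole along $D$. This is impossible, and we are in case (d). Theorem \ref{thm:descent} is proved. \qed

\subsection{Metrics and conservative equations}

\begin{cor}\label{cor:conservative}
Assume that $\Pi$ is not linearizable and satisfies one of the following conditions:
\begin{enumerate}
\item $A_3=0$ and the form $A_1dx+2A_2dy$ is closed;
\item $\Pi$ is given by the geodesics of a holomorphic metric.
\end{enumerate}
If $S$ carries a web, then {\rm(a)} or {\rm(c)} holds. In particular, a non constant local first integral that is rational in $y'$ forces the existence of a web defined over $K$.
\end{cor}

\begin{proof}
It suffices to find a non zero section of $-K_S$ or $-2K_S$. The form $\eta_1\wedge\eta_2$ has no zero, and its only pole is a triple one along $z=\infty$. In case (1), choose $\mu$ with $d\log\mu=-A_1dx-2A_2dy$. Then $\Omega=\mu\,\eta_1\wedge\eta_2$ is $v$-invariant, and $\Omega^{-1}$ is holomorphic on $S$. In case (2), the invariant area form on the space of geodesics is
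$$\Omega=\det(g)\,(g_{11}+2g_{12}z+g_{22}z^2)^{-3/2}\,\eta_1\wedge\eta_2,$$
and $\Omega^{-2}$ is holomorphic on $S$.
\end{proof}

We shall see in section \ref{sec:Painleve} that (b) and (c) occur without (a). So does (d).

\begin{example}
Let $\xi'''=x\xi$, and put $r=\xi'/\xi$ and $y=r'+r^2/2$. Then $y'=x-2ry$, and
$$y''=1-2y^2+\frac{(x-y')(x-5y')}{4y}.$$
The coordinates of $\xi$ in a basis of solutions define a map $S\dashrightarrow\Pp^2$ of rank two, so $a(S)=2$. A web defined over $\CC(x,y)$ would give an algebraic web on $\Pp^2$ invariant under the differential Galois group of $\xi'''=x\xi$. This group is $\mathrm{SL}_3(\CC)$ by \cite{Katz}, and it preserves no web. Finally, one of Liouville's invariants is a non zero multiple of $\partial_y^2A_1+A_2\partial_yA_1=-9x/8y^3$, so the equation is not linearizable.
\end{example}

\section{Application to Painlev\'e equations}\label{sec:Painleve}

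The six equations are listed in Table \ref{table:P}. For each of them $K=\CC(x,y)$, and condition (1) of Corollary \ref{cor:conservative} holds.

\begin{table}[ht]
\caption{The Painlev\'e equations $y''=F(x,y,y')$}\label{table:P}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|l|}
\hline
 & $F(x,y,z)$\\
\hline
$P_{\rm I}$ & $6y^2+x$\\
$P_{\rm II}$ & $2y^3+xy+\alpha$\\
$P_{\rm III}$ & $\frac{z^2}{y}-\frac zx+\frac{\alpha y^2+\beta}{x}+\gamma y^3+\frac\delta y$\\
$P_{\rm IV}$ & $\frac{z^2}{2y}+\frac32y^3+4xy^2+2(x^2-\alpha)y+\frac\beta y$\\
$P_{\rm V}$ & $\big(\frac1{2y}+\frac1{y-1}\big)z^2-\frac zx+\frac{(y-1)^2}{x^2}\big(\alpha y+\frac\beta y\big)+\frac{\gamma y}x+\frac{\delta y(y+1)}{y-1}$\\
$P_{\rm VI}$ & $\frac12\big(\frac1y+\frac1{y-1}+\frac1{y-x}\big)z^2-\big(\frac1x+\frac1{x-1}+\frac1{y-x}\big)z$\\
 & $\qquad+\frac{y(y-1)(y-x)}{x^2(x-1)^2}\big(\alpha+\frac{\beta x}{y^2}+\frac{\gamma(x-1)}{(y-1)^2}+\frac{\delta x(x-1)}{(y-x)^2}\big)$\\
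\hline
\end{tabular}
\end{table}

The {\it quadrature cases} are $P_{\rm III}(\alpha,0,\gamma,0)$, $P_{\rm III}(0,\beta,0,\delta)$ and $P_{\rm V}(\alpha,\beta,0,0)$. {\it Picard's equation} is $P_{\rm VI}(0,0,0,\frac12)$. We say that $P_{\rm VI}(\alpha,\beta,\gamma,\delta)$ is {\it of Picard type} if the four numbers
$$\sqrt{2\alpha},\qquad\sqrt{-2\beta},\qquad\sqrt{2\gamma},\qquad\sqrt{1-2\delta}$$
all lie in $\frac12+\mathbb Z$, or are integers with even sum. These are the equations whose character variety is the Cayley cubic. They are the images of Picard's equation under Okamoto's B\"acklund transformations, which are birational in $(y,z)$ over $\CC(x)$ (see \cite{Okamoto,CL}).

\begin{thm}\label{thm:Painleve}
Let $S$ be the surface dual to a Painlev\'e equation, near any point where its coefficients are holomorphic.
\begin{enumerate}
\item For $P_{\rm III}(0,0,0,0)$, $P_{\rm V}(0,0,0,0)$ and Picard's equation, the structure is linearizable and $a(S)=2$.
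\item For the other quadrature cases, $a(S)=1$.
\item For the other equations of Picard type, $a(S)=0$. The foliations of $S$ form a pencil, and every web is a superposition of them.
\item In all remaining cases, $S$ carries no foliation, no web and no non constant meromorphic function.
\end{enumerate}
\end{thm}

\subsection{The first five equations at infinity}
Exclude the quadrature cases. The change $y\mapsto1/y$ sends $P_{\rm III}(\alpha,\beta,\gamma,\delta)$ to $P_{\rm III}(-\beta,-\alpha,-\delta,-\gamma)$. Up to this change, Table \ref{table:B} covers all the equations $P_{\rm I},\dots,P_{\rm V}$. In the variables $(s,u)$ of the table, which go back to Boutroux \cite{Boutroux}, a direct substitution gives
\begin{equation}\label{eq:Boutroux}
\ddot u=\frac{m'}{2m}\dot u^2-mV_0'-\frac{\dot u+mV_1'}{s}+\frac{V_2}{s^2},\qquad m,V_0,V_1,V_2\in\CC(u).
\end{equation}
We put $p=\dot u$ and $E=p^2/2m+V_0$.

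\begin{table}[ht]
\caption{Boutroux variables}\label{table:B}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
equation & $y$ & $s$ & $m$ & $p^2=2m(E-V_0)$ & $V_1$\\
\hline
$P_{\rm I}$ & $x^{1/2}u$ & $\frac45x^{5/4}$ & $1$ & $4u^3+2u+2E$ & $0$\\
$P_{\rm II}$ & $x^{1/2}u$ & $\frac23x^{3/2}$ & $1$ & $u^4+u^2+2E$ & $-\frac23\alpha u$\\
$P_{\rm III}$, $\gamma\delta\neq0$ & $u$ & $x$ & $u^2$ & $\gamma u^4+2Eu^2-\delta$ & $\frac\beta u-\alpha u$\\
$P_{\rm III}$, $\gamma=0\neq\alpha\delta$ & $x^{1/3}u$ & $\frac32x^{2/3}$ & $u^2$ & $2\alpha u^3+2Eu^2-\delta$ & $\frac{3\beta}{2u}$\\
$P_{\rm III}$, $\gamma=\delta=0\neq\alpha\beta$ & $u$ & $2x^{1/2}$ & $u^2$ & $2\alpha u^3+2Eu^2-2\beta u$ & $0$\\
$P_{\rm IV}$ & $xu$ & $\frac12x^2$ & $u$ & $u^2(u+2)^2+2Eu$ & $\alpha u$\\
$P_{\rm V}$, $\delta\neq0$ & $u$ & $x$ & $u(u-1)^2$ & $2Eu(u-1)^2-2\delta u^2$ & $\frac\gamma{u-1}$\\
$P_{\rm V}$, $\delta=0\neq\gamma$ & $u$ & $2x^{1/2}$ & $u(u-1)^2$ & $2u(u-1)(Eu-E-\gamma)$ & $0$\\
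\hline
\end{tabular}
\end{table}

In each row, the polynomial $p^2$ has simple roots for general $E$. For some finite value of $E$ it keeps its degree and has a double root, but no triple root. So it defines a {\it non isotrivial} family of curves of genus one.

Let $\mathbb E$ be an algebraic closure of $\CC(E,u)$, and let $\mathcal P=\bigcup_n\mathbb E((s^{-1/n}))$. This field is algebraically closed. It contains $\CC(x,y,z)$ and the Puiseux series in $1/x$, and $v$ extends to it termwise.

\begin{prop}\label{prop:Boutroux}
Outside the quadrature cases, the Riccati equation {\rm(\ref{eq:Riccati})} of $P_{\rm I},\dots,P_{\rm V}$ has no solution in $\mathcal P$.
\end{prop}

\begin{proof}
In the coordinates $(s,E,u)$, we rescale $v$ to $\partial_s+D+g\,\partial_E$, where
$$D=p\,\partial_u,\qquad g=\frac hs+O(s^{-2}),\qquad h=-\frac{p^2}m-pV_1'.$$

{\it Cohomology.} Let $k=\overline{\CC(E)}$, which is the kernel of $D$ in $\mathbb E$. Consider the rational $1$-forms on our genus one curve over $k$, modulo exact forms. The derivation $\partial_E$ induces the Gauss--Manin connection $\nabla$ on this space. The classes of the second kind form a stable plane $H^1$. The monodromy of a non isotrivial family has finite index in $\mathrm{SL}_2(\mathbb Z)$, so {\it $H^1$ contains no $\nabla$-stable line.}

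Put $\theta=du/p$, $\ell=\partial_Ep/p=m/p^2$ and $I=[p\,du/m]$. Then $\nabla[f\theta]=[(\partial_Ef-\ell f)\theta]$, and
$$[h\theta]=-I,\qquad[\theta]=\nabla I,\qquad[\ell\theta]=-\nabla^2I.$$
The classes $\nabla I$ and $\nabla^2I$ are a basis of $H^1$. If a function $f$ on the curve lies in $D\mathbb E$, then taking a trace shows that $[f\theta]=0$. In particular $\ell\notin D\mathbb E$.

{\it The Riccati equation.} The forms $\mu=dE-g\,ds$ and $\nu=(du-p\,ds)/p$ are a frame of the conormal bundle. They satisfy
$$L_v\mu=(\partial_Eg)\,\mu+(Dg)\,\nu,\qquad L_v\nu=\ell\mu-g\ell\,\nu.$$
An invariant line over $\mathcal P$ is therefore spanned by $\mu-a\nu$, where
\begin{equation}\label{eq:a}
D(a-g)+\ell a^2=-\partial_sa-g\,\partial_Ea+a(\partial_Eg+g\ell).
\end{equation}
Write $a=\sum a_js^{-j}$, and let $j_0$ be the least exponent that occurs ($j_0=\infty$ if $a=0$). The right-hand side of (\ref{eq:a}) is $O(s^{-1-j_0})$.

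If $j_0<0$, nothing cancels the leading term of $\ell a^2$. If $j_0=0$, we get $D(1/a_0)=\ell$. If $0<j_0<1$, the coefficient of $s^{-j_0}$ gives $Da_{j_0}=0$, and that of $s^{-2j_0}$ gives $\ell a_{j_0}^2\in D\mathbb E$. All three cases are impossible.

Hence $j_0\ge1$. The coefficient of $s^{-1}$ gives $a_1=h+b$ with $b\in k$. The coefficient of $s^{-2}$ then shows that
$$\ell a_1^2-a_1+h\,\partial_Ea_1-a_1(\partial_Eh+h\ell)=b^2\ell-b+(b'-1)h-b(\partial_Eh-\ell h)$$
belongs to $D\mathbb E$. Multiplying by $\theta$ and taking classes, we obtain
$$b^2\,\nabla^2I=(1-b')\,I.$$
If $b=0$, then $I=0$, which is false. So $b\neq0$, $b'\neq1$, and $I$ is a multiple of $\nabla^2I$. The class $\eta=b\nabla I-I$ is then a non zero element of $H^1$, and $b\nabla\eta=(b'-1)\eta$. It spans a stable line, a contradiction.
\end{proof}

\subsection{The sixth equation}
Put $Y^2=y(y-1)(y-x)$ and $Q=\int_\infty^ydy/Y$. By a formula of R.~Fuchs (see \cite{Manin}), $P_{\rm VI}$ can be written
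\begin{equation}\label{eq:Fuchs}
Q''+r_1Q'+r_0Q=\Psi(x,y),\qquad r_1=\frac{2x-1}{x(x-1)},\quad r_0=\frac1{4x(x-1)}.
\end{equation}
Here $\Psi$ is an algebraic function, which vanishes for Picard's equation. The left-hand side is Legendre's operator. Let $D=Y\partial_y$. In the coordinates $(x,Q)$, the unknown of (\ref{eq:Riccati}) is $\tilde w=w-vY/Y$, and the equation becomes
\begin{equation}\label{eq:RicVI}
v\tilde w+\tilde w^2+r_1\tilde w+r_0=D\Psi.
\end{equation}

\begin{prop}\label{prop:PVI}
For all parameters, {\rm(\ref{eq:RicVI})} has no solution algebraic over $\CC(x,y,z)$.
\end{prop}

\begin{proof}
Use the coordinates $(x,y,\zeta)$ with $\zeta=z/Y$. Since $A_2=\partial_yY/Y$, we have
$$v=\zeta D+\partial_x+(c_0+c_1\zeta)\partial_\zeta$$
with $c_0,c_1$ algebraic in $(x,y)$. The form $dy/Y$ is not exact, so $1$ is not in the image of $D$ on $\overline{\CC(x,y)}$. Expand a solution in decreasing rational powers, $\tilde w=\sum_{j\le n}w_j\zeta^j$, with $w_j\in\overline{\CC(x,y)}$. Assume first that $n>0$ and $w_n\neq0$.

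If $n>1$, nothing cancels $w_n^2$. If $n=1$, we get $D(1/w_1)=1$. If $n<1$, we get $Dw_n=0$ and then $Dw_{2n-1}=-w_n^2$. All three cases are impossible.

So we may take $n=0$. The coefficients of $\zeta^1$ and $\zeta^0$ give $w_0\in\overline{\CC(x)}$ and
$$w_0'+w_0^2+r_1w_0+r_0=D(\Psi-w_{-1}).$$
The left-hand side is killed by $D$, so it must vanish. Thus $w_0$ is an algebraic solution of the Riccati equation of Legendre's operator. This is impossible, because the monodromy of this operator is Zariski dense in $\mathrm{SL}_2(\CC)$.
\end{proof}

\subsection{Pencils of foliations}

\begin{lemma}\label{lem:pencil}
Assume that $K=\CC(x,y)$, that $A_3=0$, and that {\rm(c)} holds in Theorem \ref{thm:descent} while {\rm(a)} fails. Then there are $R\in\CC(x)$ and a M\"obius transformation $M$ with coefficients in $\CC(x,y,z)$ that transforms the equation $vr+r^2=R$ into {\rm(\ref{eq:Riccati})}.
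\end{lemma}

\begin{proof}
The lines $x=\text{const}$ are geodesics. They form a curve $T\subset S$, parametrized by $x$, whose preimage is $z=\infty$. Near a general point of $T$, choose the forms $\omega_0,\omega_\infty$ of section \ref{ssec:zero} to be holomorphic on $S$ and not both zero along $T$. For general $x\in T$, let $t(x)\in\Pp^1$ be the unique parameter $\lambda$ for which $\omega_\lambda(x)$ vanishes on the tangent line to $T$. If all the $\omega_\lambda(x)$ vanish on that line, take instead the unique $\lambda$ with $\omega_\lambda(x)=0$.

The function $t$ is obtained rationally from the expansions of $w_0,w_1,w_\infty$ at $z=\infty$. Another parametrization of the pencil changes $t$ and $\lambda$ by the same M\"obius transformation. If $t$ were constant, $\FF_t$ would be canonical and (a) would hold. So $t'\neq0$. The functions
$$r_\lambda=\frac{t'}{t-\lambda}-\frac{t''}{2t'}$$
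solve $r'+r^2=R$, where $-2R$ is the Schwarzian derivative of $t$. Moreover $r_\lambda$ depends only on the foliation $\FF_\lambda$, not on the parametrization.

Let $M$ be the M\"obius transformation over $\MM(z)$ with $M(r_\lambda)=w_\lambda$ for all $\lambda$. Both $R$ and $M$ are canonical, hence defined over $\CC(x,y,z)$, and $R$ depends on $x$ only. The lemma follows, since a Riccati equation is determined by three of its solutions.
\end{proof}

\subsection{The quadrature cases}

\begin{prop}\label{prop:quadrature}
In a quadrature case whose parameters are not all zero, $a(S)=1$.
\end{prop}

\begin{proof}
Up to $y\mapsto1/y$, the equation is $P_{\rm III}(\alpha,0,\gamma,0)$ or $P_{\rm V}(\alpha,\beta,0,0)$. Put $\tau=\log x$, and let $u=xy$ or $u=y-1$ respectively. The equation becomes autonomous. It has a first integral $c$, rational in $\dot u=du/d\tau$, which is defined by $\dot u^2=u^2R$, with
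$$R=c+2\alpha u+\gamma u^2\qquad\text{or}\qquad R=c(u+1)+2\alpha u(u+1)+2\beta u.$$
So $a(S)\ge1$. Locally, a second first integral is $h=\tau-\int du/(u\sqrt R)$. In the coordinates $(c,h)$ on $S$, the symmetry $Z=\partial_\tau$ is $\partial_h$.

Suppose $a(S)=2$, and apply section \ref{sec:linear} in the coordinates $(\tau,u)$. The translates of $\kappa(P_0)$ in $\tau$ lie in the countable group $\Gamma$, so $\kappa(P_0)$ does not depend on $\tau$. After multiplying $P$ by a function, we may assume the same for $\Lambda$. Then $Z$ acts linearly on $H_\Lambda$. It is not a scalar, since it does not kill $\MM(S)$. Its Jordan form provides a non zero $f\in\MM(S)$ with $Zf=1$, or with $Zf=\epsilon f$ for some $\epsilon\in\CC^*$. Accordingly, $h-f$ or $h-\epsilon^{-1}\log f$ is a function of $c$.

Fix $\tau$ and two general nearby values $u_1,u_2$. For fixed $(\tau,u)$, the function $f$ is algebraic in $c$. So the integral $\int_{u_1}^{u_2}du/(u\sqrt R)$ has an algebraic derivative with respect to $c$. On the other hand, this integral equals $c^{-1/2}\log\psi(c)$, where
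$$\psi=\frac{\chi(u_1)}{\chi(u_2)},\qquad\chi(u)=\frac{2c+R'(0)\,u+2\sqrt{cR(u)}}{u}.$$
The algebraic function $\psi$ is not constant, because $R/c$ depends on $c$. The derivative of $c^{-1/2}\log\psi$ is therefore transcendental, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Painleve}}
Contatto and Dunajski proved that the only metrizable Painlev\'e equations are the quadrature cases and Picard's equation, and that the three equations of item (1) are linearizable \cite[Theorem 1.1]{CD}. This gives (1), and Proposition \ref{prop:quadrature} gives (2).

Consider any other equation. It is not metrizable, hence not linearizable. By Propositions \ref{prop:Boutroux} and \ref{prop:PVI}, it has no web defined over $K$. By Corollary \ref{cor:conservative}, either $S$ carries no web at all, or we are in case (c). In both situations $a(S)=0$. It remains to decide when (c) occurs.

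For $P_{\rm I},\dots,P_{\rm V}$, suppose that it does, and take $R$ and $M$ as in Lemma \ref{lem:pencil}. By the formal theory of linear differential equations \cite[Chapter 3]{PS}, the equation $r'+r^2=R$ has a solution $r$ that is a Puiseux series in $1/x$. Then $M(r)$ defines an invariant line over $\mathcal P$, which contradicts Proposition \ref{prop:Boutroux}.

For $P_{\rm VI}$, case (c) gives a rational transverse affine structure for the Painlev\'e foliation. Cantat and Loray proved that such a structure exists only when the character variety is the Cayley cubic \cite[Theorem D and the proof of Theorem E]{CL}. So the equation is of Picard type.

Conversely, for Picard's equation, (\ref{eq:RicVI}) has the solutions $\tilde w=\xi'/\xi$, where $\xi(x)$ is any non zero local solution of Legendre's equation. The corresponding foliations are rational in $(y,z)$, with coefficients meromorphic in $x$. B\"acklund transformations preserve this property. Hence every equation of Picard type has foliations on its dual surface. This proves (3) and (4). \qed

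\section{Concluding remarks}

\subsection{Integration by quadratures}
Let $\MM_p$ be the field of all germs of meromorphic functions of $(x,y)$ at a point $p$. Say that a function is {\it Liouvillian in $y'$} if it belongs to a finite tower of differential fields starting from $\MM_p(z)$, in which each step is algebraic, or adjoins an element $t$ such that $dt$ or $dt/t$ has its coefficients in the previous field.

\begin{cor}\label{cor:Liouvillian}
In case {\rm(4)} of Theorem \ref{thm:Painleve}, and at any point $p$, the equation has no non constant first integral that is Liouvillian in $y'$.
\end{cor}

\begin{proof}
Such a first integral $f$ gives the solution $w=-f_y/f_z$ of (\ref{eq:Riccati}). We descend the tower by Liouville's classical argument. At a transcendental step, expand $w$ as a Puiseux series in $1/t$, with coefficients algebraic over the previous field. The term $w^2$ forbids positive powers of $t$, and the constant term is again a solution. We end with a solution algebraic over $\MM_p(z)$, that is, with a web on the dual surface.
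\end{proof}

\subsection{Open questions}
\begin{itemize}
\item {\bf Affine pencils}: which algebraic projective structures satisfy (c) but not (a) in Theorem \ref{thm:descent}? The equations of Picard type give infinitely many examples.
\item {\bf Degree bounds}: Theorem \ref{thm:linear} gives no bound on the degree of the generators of $\MM(S)$. Can $a(S)$ be computed from the coefficients of an algebraic projective structure?
\item {\bf Higher dimension}: our proof of Theorem \ref{thm:descent} uses the geometry of rational surfaces. What are the exceptional cases for the geodesics of a projective structure in dimension at least three?
\end{itemize}

\end{document}
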